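\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\fX}{{\mathfrak X}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\HOM}{{\mathcal H}om}
\newcommand{\END}{{\mathcal E}nd}
\newcommand{\EXT}{{\mathcal E}xt}
\newcommand{\dd}{{\vee\vee}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
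\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Uhlenbeck-Donaldson spaces without stability]{Uhlenbeck-Donaldson spaces of framed sheaves\\ without stability, and when they are affine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an Uhlenbeck-Donaldson partial compactification for bundles on a projective surface framed along a big and nef divisor $D$, for an arbitrary framing bundle $\F$ and in any characteristic. In general it is an algebraic stack. If $\Hom(\F,\F(-kD))=0$ for all $k\ge1$, it is a scheme, projective over an affine one. If moreover $D$ is ample, it is the spectrum of the ring of regular functions on the moduli space of framed torsion-free sheaves, and this remains true on normal varieties of higher dimension. For a smooth curve $D$, in characteristic different from $2$, we prove that the vanishing condition is also necessary as soon as $c_2$ is large.
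\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth projective surface, $D\subset X$ a big and nef effective divisor, and $\F$ a bundle of rank $r$ on $D$. For a numerical class $c=(r,\xi,c_2)$, let $\cM(c)$ be the moduli stack of torsion-free sheaves $E$ of class $c$ with an isomorphism $E|_D\to\F$, and $\cM^{\rm lf}(c)$ its locally free part. Gauge theory suggests that $\cM(c)$ should contract onto a space of framed ideal instantons
\begin{equation}\label{ideal}
\coprod_{l\ge0}\cM^{\rm lf}(r,\xi,c_2-l)\times S^l(X\setminus D).
\end{equation}
For the trivial framing along a line in $\PP^2$, the ADHM construction gives such a contraction, and its target is an \emph{affine} variety \cite{Nak}. Monads, quivers and maps to the ADHM space are available for some other rational surfaces \cite{NY,BLR,Abd}. On a general surface the contraction was constructed, in characteristic zero, by Bruzzo, Markushevich and Tikhomirov \cite[Theorems 4.6, 4.7 and Section 5]{BMT}. They adapt the method of Le Potier and Li \cite{Li}, \cite[Ch.~8]{HL} to the semistable framed modules of \cite{HL1}. To reach all of $\cM(c)$ they rely on \cite{BM}, where the slopes of the subbundles of $\F$ must exceed that of $\F$ by less than $D^2/r$. The set \eqref{ideal} then appears as a constructible subset of a projective scheme. The later constructions for unframed sheaves in higher dimension \cite{GT,Pav} also rest on semistability. Baranovsky \cite{Bar} defined an Uhlenbeck functor without it, but left its algebraicity open.

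In this paper we construct the contraction with no stability assumption, and determine when the affine picture known for $\PP^2$ persists. For every $\F$ and in every characteristic we obtain a projective morphism $\gamma\colon\cM(c)\to\cU(c)$ onto an algebraic stack of finite type whose set of points is \eqref{ideal} (Theorem \ref{stack}). Our main result concerns the condition
\begin{equation}\tag{V}\label{V}
\Hom(\F,\F(-kD))=0\qquad\text{for all }k\ge1 .
\end{equation}
\emph{If \eqref{V} holds, then $\cM(c)$ and $\cU(c)$ are schemes, projective over an affine scheme of finite type. If in addition $X\setminus D$ is affine, then $\cU(c)=\Spec H^0(\cM(c),\cO)$} (Theorems \ref{proper} and \ref{points}, Corollary \ref{strat}). The statement for affine $X\setminus D$ is proved on normal projective varieties of any dimension $d\ge2$. The hypothesis cannot be weakened. \emph{If $D$ is a smooth curve, the characteristic is not $2$, $\det\F$ extends to $X$ and \eqref{V} fails, then for all large $c_2$ neither $\cM(c)$ nor $\cU(c)$ is projective over an affine scheme} (Theorem \ref{converse}). Our framings are always isomorphisms; the further boundary in \cite{BMT}, where the framing degenerates, is not considered here.

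Condition \eqref{V} goes back to the construction of the moduli spaces themselves. It implies that $\F$ is simplifying in the sense of Lehn, so that framed bundles form a separated algebraic space \cite{Lehn}, see \cite[Section 4]{BM}. Nevins \cite{Nev} proved that it makes $\cM(c)$ a scheme when $D$ is a smooth curve on a complex surface. Quasi-projectivity was obtained by means of stability in \cite{BM}, and in higher dimension in \cite{CR,AKL}.

We take from Nevins the schemes of jets of bundles along $D$ and the map to a Grassmannian over them, and from Le Potier and Li the determinant line bundle attached to a hyperplane section. Jets provide enough sections of this line bundle, so no restriction theorem is needed. When the hyperplane section is supported on $D$, the line bundle comes from the affine scheme of jets, and its sections give regular functions. The key point, Proposition \ref{valuative}, is that a family on which these functions stay bounded has a framed limit. For the converse we build a framed family over a punctured surface germ which extends to no blow-up of the germ.

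\section{A scheme of jets for framed sheaves}\label{jets}

Let $X$ be a normal projective variety of dimension $d\ge2$ over an algebraically closed field $\Bbbk$, with a very ample line bundle $\cO_X(1)$, and let $D\ne0$ be an effective Cartier divisor. Throughout the paper we assume:
\begin{quote}
\emph{there is an effective Cartier divisor $B$, with the same support as $D$, such that $\cO_B(B)$ is ample.}
\end{quote}
It is well known that this holds for a big and nef divisor on a smooth surface. Indeed, $D$ is then connected by the Hodge index theorem. Start from $B=D$. If $B$ has degree zero on some component of $D$, then one such component meets a component $D'$ with $B\cdot D'>0$. For large $\nu$ the divisor $\nu B+D'$ is nef and has positive degree on more components than $B$, and we repeat.

A line bundle which is ample on its base locus is semiample (Zariski--Fujita, \cite[Remark 2.1.32]{Laz}). After replacing $B$ by a multiple, we may thus assume that $B\ge D$ and that $B$ is the pullback of a very ample divisor under a morphism
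$$\pi\colon X\to\bar X,\qquad \pi_*\cO_X=\cO_{\bar X},$$
onto a normal projective variety. No curve in $B$ is contracted, so $\pi$ is an isomorphism over a neighbourhood of $\pi(B)$, and we regard $B$ and $D$ as divisors on $\bar X$ as well. The morphism $\pi$ is an isomorphism exactly when $X\setminus D$ is affine.

It will be useful to let the framing bundle vary. Let $S$ be an affine scheme of finite type over $\Bbbk$ and $\F$ a bundle of rank $r\ge1$ on $D\times S$. We say that \eqref{V} holds if it holds for each $\F_s$.

\begin{defin}
A family of framed sheaves over an $S$-scheme $T$ is a finitely presented $T$-flat sheaf $E$ on $X\times T$ with torsion-free fibres, together with an isomorphism $\alpha\colon E|_{D\times T}\to\F_T$. Isomorphisms of families are required to commute with the framings. We denote by $\cM$ the stack of such families with a fixed Hilbert polynomial $P$.
\end{defin}

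By the local criterion of flatness, $E$ is locally free near $D\times T$. The stack $\cM$ is affine and of finite type over an open substack of the stack of coherent sheaves on $X$. Hence it is algebraic and locally of finite type, with affine diagonal. On a smooth surface, $\cM(c)$ is open and closed in it. We usually omit $\alpha$ from the notation.

We shall often use two elementary facts. First, if $\G$ is torsion free on a projective variety and $Z\neq0$ is an effective Cartier divisor, then every nonzero section of $\G$ vanishes to finite order along $Z$, so that
\begin{equation}\label{order}
h^0(\G)\le\sum_{i\ge0}h^0\big(\G(-iZ)|_Z\big).
\end{equation}
Second, a coherent sheaf on a projective scheme with no closed associated point has no sections after twisting by a sufficiently negative power of an ample line bundle.

\begin{lemma}\label{uniform}
There are integers $a,b$ such that, for every field-valued point $\Spec K\to S$ and every bundle $G$ on $B_K$ with $G|_D\cong\F_K$, both $G$ and $G^\vee$ are subbundles of $\cO_{B_K}(aB)^{b}$. Consequently, for each line bundle $L$ on $X$ there is $i_0$, independent of $G$, such that $H^0(G\otimes L(-iB))=0$ for $i\ge i_0$.
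\end{lemma}

\begin{proof}
If $I$ is the nilpotent ideal of $D$ in $B$, then $G$ is filtered by the sheaves $\F_K\otimes I^i/I^{i+1}$, and similarly for $G^\vee$. These sheaves form a bounded family. Thus $G$ and $G^\vee$ have bounded regularity and finitely many Hilbert polynomials with respect to $\cO_B(B)$. Both are then quotients of a fixed $\cO_{B_K}(-aB)^b$, and we dualize. The last claim follows because $B$, a Cartier divisor in a normal variety of dimension at least $2$, has no closed associated point.
\end{proof}

Let $A_n$ be the functor which sends an $S$-scheme $T$ to the set of isomorphism classes of bundles on $nD\times T$ endowed with an isomorphism of their restriction to $D\times T$ with $\F_T$. For a smooth curve on a surface the next statement is due to Nevins \cite{Nev}.

\begin{prop}\label{An}
If \eqref{V} holds, then $A_n$ is represented by an affine scheme of finite type, and the objects it classifies have no nontrivial automorphisms.
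\end{prop}

\begin{proof}
By \eqref{V} and base change, $\END(\F_T)(-kD)$ has no sections for any $T$ and any $k\ge1$. This gives the second claim, and shows that $A_n$ is a Zariski sheaf.

We have $A_1=S$. Suppose that $A_n=\Spec O$, with universal bundle $G$. Cover $nD\times A_n$ by finitely many affine open sets on which $G$ is trivial, and lift the transition matrices to $(n+1)D\times A_n$. Let $C^\bullet$ be the ordered \v Cech complex of $\END(\F_O)(-nD)$ for this cover. The failure of the cocycle condition is a cocycle $o\in C^2$. For an $O$-algebra $O'$, the isomorphism classes of extensions of $G_{O'}$ to $(n+1)D$ form the set
\begin{equation}\label{lifts}
\{x\in C^1\otimes O'\mid dx=o\}\,/\,d(C^0\otimes O').
\end{equation}
There is a bounded complex $K^\bullet$ of finite projective $O$-modules in nonnegative degrees, with a map $K^\bullet\to C^\bullet$ which is a quasi-isomorphism after every base change \cite[\S5]{Mum}. By \eqref{V} the differential $K^0\to K^1$ is split injective, so we may take $K^0=0$. Changing the lifted matrices, we may assume that $o$ is the image of a cocycle $o'\in K^2$. Then $\{x\in K^1\otimes O'\mid dx=o'\}$ maps bijectively onto \eqref{lifts}, since the two sets are both empty or both torsors under $H^1$. So $A_{n+1}$ is a closed subscheme of a vector bundle over $A_n$.
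\end{proof}

Under \eqref{V} we put $\cA=\varinjlim H^0(A_n,\cO)$ and denote by $G$ the compatible system of universal bundles on the schemes $nD\times\Spec\cA$. We keep the same letter for its restrictions and base changes. For a closed subscheme $Z\subset X$ supported in $D$ and an integer $m$, there is a finitely presented $\cA$-module $Q(Z,m)$ such that
\begin{equation}\label{Q}
H^0\big(Z\times\Spec\cA,\,G(m)\otimes_\cA N\big)=\Hom_\cA(Q(Z,m),N)
\end{equation}
for all $\cA$-modules $N$. It is the cokernel of the transpose of the first differential in a complex of finite projective modules computing the cohomology, and it is defined over $A_n$ as soon as $Z\subset nD$.

\section{The family of all framed sheaves}\label{family}

We begin with boundedness, which does not require \eqref{V}. For smooth complex varieties it is a result of Lehn \cite{Lehn}, see also \cite[Section 2]{BM}.

\begin{prop}\label{bounded}
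The stack $\cM$ is of finite type.
\end{prop}

\begin{proof}
Take $d$ generic hyperplanes, defined over an algebraically closed extension of $\Bbbk$, and let $X=X_d\supset\dots\supset X_0$ be the successive sections. The varieties $X_j$, $j\ge2$, are normal. For every $E\in\cM(\Bbbk)$ the hyperplanes form an $E$-regular sequence, and $E|_{X_j}$ is torsion free for $j\ge2$. By Kleiman's criterion \cite[Theorem 1.7.8]{HL} it suffices to bound all the numbers $h^0(E|_{X_j})$.

For $j\ge2$, Lemma \ref{uniform} and \eqref{order} give
$$h^0(E|_{X_j})\le b\sum_{i\ge0}h^0\big(\cO_{B\cap X_j}((a-i)B)\big)<\infty .$$
On the normal surface $X_2$ the dualizing sheaf $\omega$ has depth $2$. The same estimate, applied to $\HOM(E|_{X_2},\omega(1))$, therefore bounds $h^2(E(-1)|_{X_2})$. The Euler characteristic being fixed, $h^1(E(-1)|_{X_2})$ is bounded, and so is $h^0(E|_{X_1})\le h^0(E|_{X_2})+h^1(E(-1)|_{X_2})$. Finally, $h^0(E|_{X_0})$ is determined by $P$.
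\end{proof}

Fix $m_0$ such that every $E$ in $\cM$ is $(m_0-1)$-regular. For $m\ge m_0-1$ the spaces $H^0(E(m))$ form a vector bundle $\cV_m$ on $\cM$.

\begin{prop}\label{qproj}
If \eqref{V} holds, then $\cM$ is a quasi-projective scheme $M$, and $\det\cV_m^{\vee}$ is ample for $m\ge m_0$.
\end{prop}

\begin{proof}
By \eqref{order} and \eqref{V},
\begin{equation}\label{simplifying}
\Hom(E_1,E_2(-D))=0
\end{equation}
for any two framed sheaves over the same field-valued point of $S$. By base change the same is true for families. So there are no nontrivial automorphisms, and $\cM$ is an algebraic space.

It is separated. Indeed, let $E_1,E_2$ be families over a discrete valuation ring with uniformizer $\varpi$, and $f$ a framed isomorphism of their generic fibres. Let $e\ge0$ be minimal such that $\varpi^ef$ is regular. If $e>0$, the reduction of $\varpi^ef$ is nonzero and vanishes on $D$, contrary to \eqref{simplifying}. So $f$ is regular, and likewise $f^{-1}$.

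Choose $m'\ge0$ such that, for all $E$, the kernel of $H^0(E(m))\otimes\cO_X(m')\to E(m+m')$ is globally generated. By Lemma \ref{uniform} and \eqref{order} there is $n$ such that restriction to $nD$ is injective on $H^0(E(m))$ and on $H^0(E(m+m'))$ for all $E$. In view of \eqref{Q}, the assignment
$$E\longmapsto\big(E|_{nD},\ H^0(E(m))\subset H^0(E(m)|_{nD})\big)$$
is a morphism from $\cM$ to the Grassmannian of rank $P(m)$ quotients of $Q(nD,m)$ over $A_n$. The image of $E$ determines the kernel of
$$H^0(E(m))\otimes H^0(\cO_X(m'))\to H^0(E(m+m'))\subset H^0(E(m+m')|_{nD}),$$
hence $E$ and its framing. So the morphism is quasi-finite. A separated quasi-finite morphism of algebraic spaces is quasi-affine \cite[II.6.15]{Kn}, and the Pl\"ucker bundle pulls back to $\det\cV_m^\vee$.
\end{proof}

\subsection{Pl\"ucker sections of the sheaf $\LL_m$}
For $m\ge m_0$ put
$$\LL_m=\det\cV_{m-1}\otimes\det\cV_m^{\vee},\qquad w=P(m)-P(m-1).$$
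Let $y\in H^0(\cO_X(1))$ be nonzero, with divisor $C$. As our sheaves are torsion free, $\cV_m/y\cV_{m-1}$ is a bundle of rank $w$ with fibres $H^0(E(m)|_C)$, and its determinant is $\LL_m^\vee$.

In the rest of this section we assume \eqref{V}. Restriction to the divisors $nD$ gives a morphism $M\to\Spec\cA$. By \eqref{Q}, restriction of sections from $C$ to $C\cap nB$ corresponds to a map $Q(C\cap nB,m)\otimes_\cA\cO_M\to(\cV_m/y\cV_{m-1})^\vee$. Its $w$-th exterior power gives
$$\textstyle\bigwedge^wQ(C\cap nB,m)\longrightarrow H^0(M,\LL_m).$$
The sections in the images of these maps, for all $n$, will be called the \emph{Pl\"ucker sections attached to $y$}. Their values at $E$ are the $w\times w$ minors of
\begin{equation}\label{restr}
H^0(E(m)|_C)\longrightarrow H^0(C\cap nB,\,G(m)).
\end{equation}

Suppose now that $\cO_X(1)=\cO_X(B)$, and let $z$ be the equation of $B$. For large $m$ the $\cA$-module $W_m=H^0(B\times\Spec\cA,G(m))$ is finite projective and commutes with base change. Taking $y=z$ we find
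\begin{equation}\label{trivial}
\LL_m^\vee\cong\det W_m\otimes_\cA\cO_M .
\end{equation}
Thus the product of any Pl\"ucker section with an element of $\det W_m$ is a regular function on $M$.

\subsection{The ring of regular functions}
Put $\Gamma=H^0(M,\cO_M)$ and $M_0=\Spec\Gamma$. Since $\Gamma$ is not yet known to be noetherian, we have to work with arbitrary valuation rings.

\begin{prop}\label{valuative}
Assume that $\cO_X(1)=\cO_X(B)$. Let $R\supset\Bbbk$ be a valuation ring with fraction field $K$, and let $E\in M(K)$. If every element of $\Gamma$ takes at $E$ a value in $R$, then $E$ extends to a point of $M(R)$.
\end{prop}

\begin{proof}
Let $\kappa$ be the residue field. The map $\cA\to K$ lands in $R$, so $G$ extends the bundles $E|_{nB}$ to compatible bundles on the schemes $(nB)_R$. Let $i_0$ be as in Lemma \ref{uniform} for $L=\cO_X$.

\emph{Step 1: lattices of sections.} Let $m\in\mathbb Z$ and $n\ge\max(1,m+i_0)$. Restriction to $nB$ is injective on $H^0(E(m))$, so the image of $Q(nB,m)\otimes R$ in $H^0(E(m))^\vee$ spans this space. The image is finitely generated and torsion free, hence free. Its dual is the lattice
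$$N_m^{(n)}=\{s\in H^0(E(m))\ :\ s|_{nB}\in H^0((nB)_R,G(m))\}.$$
Since $Q(nB,m)\otimes R$ surjects onto the dual of $N_m^{(n)}$, the map
\begin{equation}\label{inj}
N_m^{(n)}\otimes\kappa\longrightarrow H^0((nB)_\kappa,G(m))
\end{equation}
is injective. Restriction of sections of $G(m)$ from $((n+1)B)_\kappa$ to $(nB)_\kappa$ is injective as well. So the inclusion $N_m^{(n+1)}\subset N_m^{(n)}$ stays injective over $\kappa$, and is an equality. We write $N_m$ for this lattice.

\emph{Step 2: a torsion-free limit.} Let $\mathsf S$ be the homogeneous coordinate ring of $X$. Then $N=\bigoplus N_m$ is a graded $\mathsf S\otimes R$-module, and by \eqref{inj}
$$N_\kappa:=N\otimes\kappa\ \subset\ \bar N:=\bigoplus_m\varprojlim_nH^0((nB)_\kappa,G(m)).$$
We have $\bar N_m=0$ for $m\le-i_0$, and $\bar N/z\bar N$ embeds in the finitely generated $\mathsf S_\kappa$-module $\bigoplus_mH^0(B_\kappa,G(m))$. So $\bar N$ and $N_\kappa$ are finitely generated. By Nakayama's lemma, applied in each degree, so is $N$. The module $\bar N$ is torsion free: it consists of sections of bundles on the formal completion of the integral scheme $X_\kappa$, and completion is flat.

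Let $\E$ be the sheaf on $X_R$ associated with $N$. It is an $R$-flat quotient of a finite sum of line bundles $\cO(-m)$, with generic fibre $E$. A flat quotient is determined by its generic fibre, so $\E$ is the one provided by the properness of the Quot scheme; in particular it is finitely presented. Its special fibre is torsion free. The maps
$$u_m\colon N_m/zN_{m-1}\longrightarrow H^0(B_R,G(m))$$
define a morphism $\E|_B\to G|_B$. It remains to show that $u_m$ is bijective for large $m$, since then $\E|_D\cong\F_R$ extends the framing.

\emph{Step 3: the framing.} As $\Bbbk$ is infinite, there is a nonzero $y\in\mathsf S_1$ outside all associated primes of $\bar N/N_\kappa$ other than the irrelevant ideal. Let $C$ be its divisor, and take $m$ so large that \eqref{trivial} holds and $y$ is injective on $(\bar N/N_\kappa)_{m-1}$. Both $y$ and $z$ are injective on $N_\kappa$, so $N_m/yN_{m-1}$ and $N_m/zN_{m-1}$ are free of rank $w$.

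Suppose that $s\in(N_\kappa)_m$ vanishes on $C\cap nB$ for all $n$. By Krull's intersection theorem $s=ys'$ with $s'\in\bar N_{m-1}$, and then $s'\in N_\kappa$ by the choice of $y$. Hence for large $n$ the map
$$(N_m/yN_{m-1})\otimes\kappa\longrightarrow H^0((C\cap nB)_\kappa,G(m))$$
is injective. Equivalently, $Q(C\cap nB,m)\otimes R\to(N_m/yN_{m-1})^\vee$ is surjective. So the values at $E$ of the Pl\"ucker sections attached to $y$ generate, in the fibre of $\LL_m$, the lattice
$$\det(N_m/yN_{m-1})^\vee=\det N_{m-1}\otimes\det N_m^\vee=\det(N_m/zN_{m-1})^\vee .$$
Now $u_m$ is a map of free modules of rank $w$ which is bijective over $K$. Let $\theta\in R$ be its determinant in some bases. Under \eqref{trivial} the above lattice is $\theta^{-1}\det(W_m\otimes R)^\vee$. The products of the Pl\"ucker sections with elements of $\det W_m$ are therefore elements of $\Gamma$ whose values at $E$ generate $\theta^{-1}R$. By hypothesis $\theta^{-1}\in R$, so $u_m$ is bijective.
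\end{proof}

\begin{thm}\label{proper}
If \eqref{V} holds, then $\Gamma$ is a finitely generated $\Bbbk$-algebra and $M\to M_0$ is projective.
\end{thm}

\begin{proof}
It is enough to show that $M$ is proper over some affine scheme $\Spec\Gamma'$ of finite type. Indeed, $\Gamma$ is then finite over $\Gamma'$, and $M\to M_0$ is proper, hence projective by Proposition \ref{qproj}.

Assume first that $\cO_X(1)=\cO_X(B)$. Let $Y$ be an irreducible component of $M$, with its reduced structure, and $\bar Y$ a projective compactification. Let $\Spec O\subset\bar Y$ be a nonempty affine open set, $I\subset O$ the ideal of $\bar Y\setminus Y$, and $O[\Gamma]\subset\Bbbk(Y)$ the ring generated by $O$ and the image of $\Gamma$. If $I\cdot O[\Gamma]$ were a proper ideal, some valuation ring of $\Bbbk(Y)$ containing $O[\Gamma]$ would have its centre in $\bar Y\setminus Y$. This contradicts Proposition \ref{valuative}. So $1\in I\cdot O[\Gamma']$ for some finitely generated $\Gamma'\subset\Gamma$. We can choose one $\Gamma'$ for all components and for all members of finite affine covers. The schemes $\Spec O[\Gamma']$ cover the closure of the graph of $Y\to\Spec\Gamma'$ in $\bar Y\times\Spec\Gamma'$. Hence this graph is closed, and $M$ is proper over $\Spec\Gamma'$.

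In the general case, Serre vanishing for the universal sheaf shows that, for large $m$, the sheaves $\pi_*(E(m))$ form a flat family over $M$, compatible with base change. They are torsion free on $\bar X$ and framed by $\F(m)$. We get a morphism $M\to\bar M$ to a finite disjoint union of moduli spaces of framed sheaves on $\bar X$, polarized by $B$. By the first case it suffices to prove that this morphism is proper.

Let $R$ be a discrete valuation ring with uniformizer $\varpi$ and fraction field $K$. Let $E\in M(K)$, and let $\bar\E\in\bar M(R)$ extend its image. Choose a neighbourhood $X^\circ$ of $D$ on which $\pi$ is an isomorphism. Then $E$ and $\bar\E|_{X^\circ_R}(-m)$ glue to a torsion-free sheaf $\E^\circ$ on the open set $\jmath\colon X_K\cup X_R^\circ\hookrightarrow X_R$. The complement has codimension at least $2$ in the normal scheme $X_R$. So $\E=\jmath_*\E^\circ$ is coherent, being a subsheaf of $\jmath_*((\E^{\circ})^\dd)$. It is $R$-flat, and $\E/\varpi\E\subset\jmath_*(\E^\circ/\varpi\E^\circ)$ is torsion free. Thus $\E\in M(R)$ extends $E$.
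\end{proof}

\section{The Uhlenbeck-Donaldson space}\label{UD}

In this section we assume that one of the following holds:
\begin{itemize}
\item[(a)] $X$ is a smooth surface;
\item[(b)] $X\setminus D$ is affine.
\end{itemize}
In both cases, for $E\in\cM(\Bbbk)$ the sheaf $E^\dd/E$ has finite support, disjoint from $D$. Its lengths define an effective $0$-cycle $l_E$ on $X\setminus D$, and $E^\dd$ inherits a framing. In the first two subsections we also assume \eqref{V}.

\subsection{Construction of $U$}
Fix $m\ge m_0$ and write $\LL=\LL_m$. Call a nonzero section $y$ of $\cO_X(1)$ \emph{admissible} if its divisor contains no complete curve disjoint from $D$. There are no such curves in case (b), and finitely many in case (a). So an admissible divisor can be chosen to avoid a given finite set, and also to pass through a given point outside this set.

\begin{lemma}\label{vanishing}
Let $y$ be admissible, with divisor $C$, and let $E\in M(\Bbbk)$. The Pl\"ucker sections attached to $y$ all vanish at $E$ if and only if $C$ meets $\Supp l_E$. In particular $\LL$ is globally generated.
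\end{lemma}

\begin{proof}
The sections all vanish if and only if \eqref{restr} has a kernel for every $n$. By Krull's theorem this means that some nonzero section of $E(m)|_C$ has support disjoint from $D$. By admissibility such a support is finite. Now $E|_C$ has a nonzero subsheaf of finite length exactly when $E$ has depth $1$ at a closed point of $C$. The closed points where $E$ has depth $1$ are those of $\Supp l_E$, because $E^\dd$ has depth at least $2$.
\end{proof}

\begin{defin}
The Uhlenbeck-Donaldson space is
$$U=\Proj\bigoplus_{\nu\ge0}H^0(M,\LL^\nu),$$
and $\gamma\colon M\to U$ is the natural morphism.
\end{defin}

By Theorem \ref{proper}, a finite set of sections generating $\LL$ gives a projective morphism from $M$ to a projective space over $M_0$, and $\gamma$ is its Stein factorization. So $U$ is projective over $M_0$. The morphism $\gamma$ is projective and surjective, has connected fibres, and satisfies $\gamma_*\cO_M=\cO_U$. Moreover $\LL$ is the pullback of an ample line bundle on $U$, and all its sections come from $U$.

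\subsection{The fibres of $\gamma$}

\begin{thm}\label{points}
Two points $E_1,E_2\in M(\Bbbk)$ have the same image in $U$ if and only if they lie over the same point of $S$, the framed sheaves $E_1^\dd$ and $E_2^\dd$ are isomorphic, and $l_{E_1}=l_{E_2}$.
\end{thm}

\begin{proof}
For the ``if'' part we argue as in \cite[Theorem 8.2.11]{HL}. Let $E'$ be a reflexive framed sheaf and $l$ an effective $0$-cycle on $X\setminus D$ of the appropriate degree. The subsheaves of $E'$ whose quotient has cycle $l$ are parametrized by a product $Y_l$ of punctual Quot schemes. This projective scheme is nonempty and connected. Indeed, order the points of $l$, with repetitions. Every such subsheaf is reached by a chain of subsheaves of colength one at these points, and the chains form a tower of projective morphisms whose fibres are nonempty projective spaces. If $C$ avoids $\Supp l$, then $\cV_m/y\cV_{m-1}$ is trivial on $Y_l$. Hence so is $\LL$, and $Y_l$ maps to a point of $U$.

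Conversely, assume that $\gamma(E_1)=\gamma(E_2)$. The two points have the same image in $\Spec\cA$. So they lie over the same point of $S$, and there are compatible framed isomorphisms $E_1|_{nB}\cong E_2|_{nB}$. The sheaf $\mathcal H=\HOM((\pi_*E_1)^\dd,(\pi_*E_2)^\dd)$ has depth at least $2$ at the closed points of $\bar X$. Therefore $H^0$ and $H^1$ of $\mathcal H(-nB)$ vanish for large $n$ (Enriques--Severi--Zariski, \cite[Exp.~XII, \S1]{SGA2}). Thus all our isomorphisms are induced by one section $f$ of $\mathcal H$, and $f$ is an isomorphism near $D$. In case (b), $f$ is an isomorphism outside a finite set, and so it is an isomorphism $E_1^\dd\to E_2^\dd$.

In case (a) we regard $f$ as a rational map between the bundles $E_i^\dd$ on $X$. Let $C$ be a general hyperplane section. For all large $n$ the subspaces $H^0(E_i(m)|_C)$ of $H^0(C\cap nB,G(m))$, $i=1,2$, have proportional Pl\"ucker coordinates, as these come from $U$. So the subspaces coincide. It follows that $f|_C$ carries $H^0(E_1(m)|_C)$ onto $H^0(E_2(m)|_C)$. By global generation $f|_C$ is an isomorphism on the whole of $C$. A pole of $f$ or $f^{-1}$ along a curve would give a pole on a general $C$. Hence $f$ is again an isomorphism $E_1^\dd\to E_2^\dd$.

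The cycles $l_{E_1}$ and $l_{E_2}$ have the same support. Otherwise some admissible divisor would meet exactly one of them, and by Lemma \ref{vanishing} a section of $\LL$ would vanish at exactly one of $E_1,E_2$. Thus the double dual, the support of the cycle and its degree are constant on a fibre of $\gamma$. Only finitely many cycles $l$ can then occur, and the fibre is the disjoint union of the images of the corresponding $Y_l$. These images are closed and the fibre is connected, so only one cycle occurs.
\end{proof}

\begin{corol}\label{strat}
Let $S$ be a point and assume \eqref{V}.
\begin{enumerate}
\item The morphism $\gamma$ is an open embedding on the locus of locally free sheaves. If $M^{\rm refl}(P)$ denotes the set of reflexive framed sheaves with Hilbert polynomial $P$, then on closed points
$$U=\coprod_{l\ge0}M^{\rm refl}(P+l)\times S^l(X\setminus D).$$
On a smooth surface, the part $U(c)$ corresponding to a class $c$ is the set \eqref{ideal}.
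\item Every morphism from $M$ to a $\Bbbk$-scheme of finite type whose value at $E$ depends only on $(E^\dd,l_E)$ factors uniquely through $U$. In particular $U$ does not depend on $m$, and $U(c)$ does not depend on the polarization.
\item If $X\setminus D$ is affine, then $U=\Spec H^0(M,\cO_M)$.
\end{enumerate}
\end{corol}

\begin{proof}
A proper morphism with $\gamma_*\cO_M=\cO_U$ is an isomorphism over the open set where its fibres are finite, and morphisms which are constant on its closed fibres factor through it. With Theorem \ref{points} this gives (1) and (2). For (3), by (2) we may take $\cO_X(1)=\cO_X(B)$ and $m$ large on each connected component of $M$. By \eqref{trivial}, $\LL$ is then pulled back from $M_0$, so $U=M_0$.
\end{proof}

\subsection{Arbitrary framing bundles}
We now let $S$ be a point and drop \eqref{V}. Let $\cB_n$ be the stack of bundles on $nB$ with an isomorphism of their restriction to $D$ with $\F$. It is algebraic with affine diagonal, and of finite type by Lemma \ref{uniform} applied to $nB$. Let $\rho\colon\cM\to\cB_n$ be the restriction morphism.

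\begin{thm}\label{stack}
Let $\F$ be any bundle on $D$. For large $n$, the relative projective spectrum $\cU$ of $\bigoplus_\nu\rho_*\LL^\nu$ over $\cB_n$ is an algebraic stack of finite type with the following properties.
\begin{enumerate}
\item There is a surjective projective morphism $\gamma\colon\cM\to\cU$ with $\gamma_*\cO_\cM=\cO_\cU$, which is an open embedding on the locus of locally free sheaves.
\item The isomorphism classes of $\Bbbk$-points of $\cU$ correspond bijectively to those of pairs $(E^\dd,l_E)$. On a smooth surface, those of the part $\cU(c)$ form the set \eqref{ideal}.
\item The morphism $\cU\to\cB_n$ is a projective morphism followed by an affine one. It is affine if $X\setminus D$ is affine.
\item If \eqref{V} holds, then $\cU=U$.
\end{enumerate}
\end{thm}

\begin{proof}
For a point $G$ of $\cB_n$ and $k\ge1$, the sheaf $\END(G)(-knB)$ is filtered by sheaves $\END(G|_B)(-iB)$ with $i\ge n$. By Lemma \ref{uniform} these embed in $\cO_B((2a-i)B)^{b^2}$. So for large $n$ every $G$ satisfies \eqref{V} with respect to the divisor $nB$.

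Let $S'\to\cB_n$ be a smooth morphism from an affine scheme. Then $\cM\times_{\cB_n}S'$ is the moduli space of sheaves framed along $nB$ by the tautological bundle on $nB\times S'$, and all the preceding results apply to it. Direct images commute with flat base change, so $\cU\times_{\cB_n}S'$ is its Uhlenbeck-Donaldson space. This proves (1) and (3): the bundle $\det\cV_m^\vee$ is $\gamma$-ample, and the proof of Corollary \ref{strat} applies over any base. By Theorem \ref{points}, the $\Bbbk$-points of the fibre of $\cU$ over $G$ are the pairs $(E^\dd,l_E)$ together with a framed isomorphism $E^\dd|_{nB}\cong G$. The automorphisms of $G$ in $\cB_n$ act by changing this isomorphism, which gives (2). Under \eqref{V}, $\rho$ factors through the affine morphism $M_0\to\cB_n$, and (4) follows.
\end{proof}

\section{Necessity of the vanishing condition}\label{necessity}

\begin{thm}\label{converse}
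Assume that $\operatorname{char}\Bbbk\ne2$. Let $X$ be a smooth projective surface, $D$ a smooth connected curve with $D^2>0$, and $\F$ a bundle of rank $r$ on $D$ with $\det\F\cong\Lambda|_D$ for a line bundle $\Lambda$ on $X$. If \eqref{V} fails, then for $c=(r,c_1(\Lambda),c_2)$ and all large $c_2$, neither $\cM(c)$ nor $\cU(c)$ is a scheme projective over an affine scheme.
\end{thm}

If $\det\F$ does not extend to $X$, there are no framed sheaves at all.

We first fix the notation and prove an approximation lemma. Put $O=\Bbbk[[t_1,t_2]]$, $\bar T=\Spec O$ and $T=\bar T\setminus\{0\}$. Let $\hat X$ be the formal completion of $X$ along $D$, and $\fX$ that of $X\times\bar T$ along $D\times\{0\}$. Both have $D$ as underlying space. We omit pullbacks from the notation, and write $|_{nD}$ for the tensor product with $\cO_X/\cO_X(-nD)$. Let $\Sigma\subset D$ be a nonempty finite set. Choose an affine open set $V\subset X$ containing $\Sigma$ on which $D$ has an equation $z$, and put
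$$D_1=D\cap V,\qquad D_2=D\setminus\Sigma,\qquad \Theta=H^0(D_1,\cO_\fX).$$
The sets $D_1,D_2$ are affine and cover $D$. The ring $\Theta$ is a regular domain of dimension $4$, complete for the ideal $(z,t_1,t_2)$. Finally, let $X'$ be the complement in $X$ of one point of $X\setminus D$. Since $X'$ is not complete, $H^2$ of every coherent sheaf on $X'$ vanishes \cite{Kl}.

The lemma is a relative form of Serre's construction of bundles from subschemes of codimension two.

\begin{lemma}\label{approx}
Let $\hat G$ be a reflexive coherent sheaf of rank $r\ge2$ on $\fX$ whose determinant is the pullback of a line bundle $\Lambda'$ on $X$. Assume that $\hat G$ is locally free over $D_2$, and that the $\Theta$-module $\hat G(D_1)$ is free at each prime containing $t_1,t_2$ but not $z$. Then for every $n$ there is a torsion-free coherent sheaf $G$ on $X'\times\bar T$, with determinant $\Lambda'$ and locally free along $(X'\setminus D)\times\{0\}$, such that the completion of $G|_{nD}$ is isomorphic to $\hat G|_{nD}$.
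\end{lemma}

\begin{proof}
By Grothendieck's existence theorem, $\hat G|_{nD}$ comes from $nD\times\bar T$. After twisting by $\cO_X(m)$ we may assume that it is generated by finitely many global sections. Lift each of them to $\hat G(D_1)$; the lifts generate this module. So these sections generate a bundle of rank $r$ on the one-dimensional noetherian scheme
$$Y=D_2\ \sqcup\ \Spec\big(\Theta/(t_1,t_2)\big)[1/z].$$
Some $\Bbbk$-linear combination of them vanishes nowhere on $Y$. Indeed, choose $s$ nonzero at the generic points, and then $s'$ generically independent of $s$ and nonzero at the zeros of $s$. The two are dependent at finitely many points only, so $s+\lambda s'$ vanishes nowhere for almost all $\lambda\in\Bbbk$. Passing to the quotient bundle and repeating, we find combinations $s_1,\dots,s_{r-1}$ which are independent at every point of $Y$.

The exterior product with $s_1\wedge\dots\wedge s_{r-1}$ maps $\hat G(D_1)$ onto $\mathfrak a\Lambda'$ for an ideal $\mathfrak a\subset\Theta$. The ring $\Theta/(\mathfrak a,t_1,t_2)$ is supported in $\Sigma$. So $\Theta/\mathfrak a$ is finite over $O$, and $\mathfrak a$ has height at least $2$. The sequence
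\begin{equation}\label{bourbaki}
0\to\Theta^{r-1}\to\hat G(D_1)\to\mathfrak a\Lambda'\to0
\end{equation}
is exact, because the kernel is reflexive and equals $\Theta^{r-1}$ in codimension one. Being finite over $\bar T$, the scheme $Z=\Spec\Theta/\mathfrak a$ is a closed subscheme of $X\times\bar T$ contained in $X'\times\bar T$, and $I_Z\Theta=\mathfrak a$.

On $X'\times\bar T$ we have an exact sequence
$$0\to H^1(X',\Lambda'^\vee)^{r-1}\otimes O\to\Ext^1(I_Z\Lambda',\cO^{r-1})\to H^0\big(\EXT^1(I_Z\Lambda',\cO^{r-1})\big)\to0,$$
since $H^2(X',\Lambda'^\vee)=0$. The last module is finite over $O$, so it equals its completion $\Ext^1_\Theta(\mathfrak a\Lambda',\Theta^{r-1})$. Let $G$ be an extension which induces \eqref{bourbaki}.

On $\fX$, both $G|_{nD}$ and $\hat G|_{nD}$ are extensions of $(I_Z\Lambda')|_{nD}$ by $\cO^{r-1}|_{nD}$. They are isomorphic over $D_1$ by construction, and over $D_2$ because both split there. On $D_1\cap D_2$ the two isomorphisms differ by a \v Cech cocycle, with class in $H^1(nD,\Lambda'^\vee)^{r-1}\otimes O$. This class lifts to $H^1(X',\Lambda'^\vee)^{r-1}\otimes O$, because $H^2(X',\Lambda'^\vee(-nD))=0$. Correcting the extension class of $G$ by a lift, we obtain the required sheaf.
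\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Let $\phi\colon\F\to\F(-kD)$ be nonzero, $k\ge1$. High powers of $\phi$ vanish since $D^2>0$. Replacing $\phi$ by its last nonzero power, we may assume that $\phi^2=0$. Let $\cK$ and $\cJ$ be its kernel and its image. They are nonzero bundles on $D$, and $\cJ\subset\cK(-kD)$. Take for $\Sigma$ a nonempty finite set outside which this inclusion is a subbundle, and choose $V$ so that $\cJ$ is trivial on $D_1$.

\emph{Step 1: lifting to $\hat X$.} We lift these data to bundles and maps on $\hat X$,
$$0\to K\to F\xrightarrow{\ q\ }J\to0,\qquad\psi\colon J\to K(-kD)\subset K,\qquad\text{with }\det F\cong\Lambda|_{\hat X}.$$
Lifts exist over each of the affine sets $D_1,D_2$. Over $D_1\cap D_2$ any lift splits as $F=J(kD)\oplus F'\oplus J$, with $\psi$ and $q$ the obvious maps, compatibly with a splitting chosen on $D$. So the two lifts are isomorphic there by an isomorphism which is the identity on $D$, and we glue them. We may compose the gluing with an automorphism $g$ of $J$, equal to the identity on $D$, acting on the two outer summands. This multiplies the transition function of $\det F$ by $(\det g)^2$. Every function congruent to $1$ modulo $z$ is of this form, as $\operatorname{char}\Bbbk\ne2$. So we can arrange that $\det F\cong\Lambda|_{\hat X}$.

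\emph{Step 2: a formal family.} For a local function $\beta$ on $\hat X$, let $E^\beta$ be the middle cohomology of the following complex of ADHM type on $\fX$:
$$J\xrightarrow{\ (t_1-\beta,\ t_2,\ \psi)\ }J\oplus J\oplus F\xrightarrow{\ (-t_2,\ t_1-\beta,\ q)\ }J .$$
Over an affine set, a retraction $F\to K$ identifies $E^\beta$ with the cokernel of
\begin{equation}\label{presentation}
(t_1-\beta,\ t_2,\ \psi)\colon J\longrightarrow J\oplus J\oplus K .
\end{equation}
We take $\beta=z^{2k}$ over $D_1$ and $\beta=0$ over $D_2$. Over $D_1\cap D_2$ let $\sigma\colon K(-kD)\to J$ be a left inverse of $\psi$. The automorphism
$$(v_1,v_2,v_3)\longmapsto\big(v_1-z^k\sigma(z^kv_3),\ v_2,\ v_3\big)$$
of $J\oplus J\oplus K$ transforms the map \eqref{presentation} for $\beta=0$ into the one for $\beta=z^{2k}$. We use it to glue the two sheaves into a sheaf $\hat E$ on $\fX$. This automorphism and the changes of retraction are unipotent, so $\det\hat E=\det F=\Lambda$.

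Modulo $z^k$ the two complexes coincide, $\psi$ vanishes, and the gluing is the identity. By the exactness of the Koszul complex, projection to $F$ gives
\begin{equation}\label{framing}
\hat E|_{kD}\ \cong\ q^{-1}\big((t_1,t_2)J|_{kD}\big)\ \subset\ F|_{kD}\qquad\text{on }\fX.
\end{equation}
The map \eqref{presentation} degenerates in codimension $3$, so $\hat E$ is reflexive. The module $\hat E(D_1)$ is free at each prime containing $t_1,t_2$ but not $z$, since $t_1-z^{2k}$ is a unit there. This is the purpose of the term $\beta$.

\emph{Step 3: an algebraic family.} Choose a retraction $F\to K$ over $D_2$. Its restriction to the curve $kD$ extends to a map $F|_{kD}\to K'$, where $K'$ is the twist of $K|_{kD}$ by a Cartier divisor supported on $\Sigma$. With \eqref{framing} this gives a map $\hat E\to K'$ on $\fX$. Let $\hat G$ be its kernel. It is reflexive, because the associated primes of $K'$ have height one. We have $\hat G\subset\hat E\subset\hat G(kD)$ and $\det\hat G=\Lambda(-k\rk(\cK)D)$. Over $D_2$ the sheaf $\hat G$ is the cokernel of the subbundle map $J\to J\oplus J\oplus K(-kD)$, hence locally free.

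So Lemma \ref{approx} applies to $\hat G$. Let $G$ be the sheaf it provides for $n=2k+1$. By the existence theorem, $\hat E/\hat G$ comes from a subsheaf of $G(kD)/G$; let $E\subset G(kD)$ be its preimage. Then $E$ is torsion free with determinant $\Lambda$, and the completion of $E|_{(k+1)D}$ is $\hat E|_{(k+1)D}$. By \eqref{framing} we get an isomorphism $E|_{D\times T}\cong\F\boxtimes\cO_T$. In particular $E$ is locally free near $D\times T$.

Extend $E|_{X'\times T}$ to $X\times T$ and take the double dual. As $T$ is regular of dimension one, a reflexive sheaf on $X\times T$ is $T$-flat with torsion-free fibres. We have obtained a morphism $T\to\cM(r,c_1(\Lambda),c_2)$ for some $c_2$. For $p\in X'\setminus D$ the sheaf $E$ is free along $\{p\}\times\bar T$. Taking kernels of surjections onto $\cO_{\{p\}\times T}$ at several such points, we obtain every larger value of $c_2$ without changing the family near $D\times T$.

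\emph{Step 4: the family does not extend.} As $\gamma$ is projective, it suffices to treat $\cM(c)$. Suppose that it is a scheme projective over an affine scheme. The map from $T$ to the latter extends to $\bar T$. By elimination of indeterminacy, our framed family extends to a scheme $\tilde T$ obtained from $\bar T$ by finitely many blow-ups of closed points. We have $H^1(\tilde T,\cO)=0$, so $H^1(D_2\times\tilde T,\F(-iD)\boxtimes\cO)=0$ for all $i$. Hence every $f\in H^0(D_2,\F)$ lifts to a section of $E|_{(k+1)D}$ over $D_2\times T$. Choose $f$ with $\phi(f)\ne0$.

Let $R=H^0(D_2,\cO_{(k+1)D})$, and let $\Omega$ be the complement of $\{t_1=t_2=0\}$ in $\Spec R[[t_1,t_2]]$. By \eqref{presentation}, the pullback of $E$ to $\Omega$ is the extension of $J$ by $K$ obtained by pushing out the Koszul sequence $0\to J\to J\oplus J\to J\to0$ along $\psi$. Up to sign its connecting map is
$$H^0(\Omega,J)\longrightarrow H^1(\Omega,K)=\bigoplus_{i,j\ge1}H^0(D_2,K|_{(k+1)D})\,t_1^{-i}t_2^{-j},\qquad v\longmapsto\Big[\frac{\psi(v)}{t_1t_2}\Big].$$
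The image $v\in H^0(\Omega,J)$ of the lift of $f$ is killed by this map. But $v$ restricts to $q(f)$ on $D$, and $\psi$ takes values in $K(-kD)$. So on $(k+1)D$ we have $\psi(v)=\phi(f)$, and the class of $\phi(f)/t_1t_2$ is not zero. This contradiction proves the theorem.
\end{proof}

Together with Corollary \ref{strat} this gives a criterion.

\begin{corol}\label{iff}
Assume that $\operatorname{char}\Bbbk\neq2$. Let $D$ be a smooth ample curve on a smooth projective surface $X$, and $\F$ a bundle on $D$ whose determinant extends to $X$. Then $\cU(c)$ is an affine scheme for every $c$ if and only if $\Hom(\F,\F(-kD))=0$ for all $k\ge1$. \qed
\end{corol}

\section{Concluding remarks}

Let $D$ be a smooth connected curve of genus $g$ with $D^2>0$ on a smooth surface. The hypothesis of \cite{BM} and \cite[Section 5]{BMT} reads $\mu_{\max}(\F)-\mu(\F)<D^2/r$. It implies $\mu_{\max}(\F)-\mu_{\min}(\F)<D^2$, and hence \eqref{V}. For $g\ge1$ condition \eqref{V} is strictly weaker: it holds for $L_1\oplus L_2$ when $L_1\otimes L_2^{-1}$ is general of degree $D^2+g-1$. Where the construction of \cite[Section 5]{BMT} applies, Theorem 4.7 of that paper and Corollary \ref{strat} give a morphism from $U(c)$ to the projective scheme constructed there, which is a bijection onto the image of $\cM(c)$.

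The obstruction in Theorem \ref{converse} need not come from automorphisms or from a failure of separatedness. Let $\operatorname{char}\Bbbk\ne2$, let $D\subset\PP^2$ be a smooth cubic, $L$ a line bundle of order two on $D$, and $\F=L\oplus L(D)$. Then $\det\F$ extends to $\PP^2$ and \eqref{V} fails, so the theorem applies. Nevertheless \eqref{simplifying} holds. Indeed, a nonzero map $E_1\to E_2(-D)$ vanishes to finite order along $D$, so it must restrict on $D$ to a nonzero multiple of the obvious map $\F\to L\to\F(-D)$. Its determinant is a section of $\cO(-2D)$, hence zero. Near $D$ its image is thus a line bundle restricting to $L$, which is impossible because $L$ does not extend to $\PP^2$. By the first part of the proof of Proposition \ref{qproj}, every $\cM(c)$ is a separated algebraic space. So Lehn's simplifying condition, which suffices for the existence of a fine moduli space, cannot replace \eqref{V} in Theorem \ref{proper}.

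We have not proved the necessity of \eqref{V} for singular $D$ or in characteristic $2$.

\end{document}
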